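\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,titlesec,longtable,array}
\usepackage[margin=2.5cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{question}[subsection]{Question}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\newtheorem{notation}[subsection]{Notation}
\numberwithin{equation}{subsection}

\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{\thesection.}{.5em}{}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{.5em}{}
\titlespacing*{\subsection}{0pt}{\topsep}{.5em}

\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mQ}{\mathbb{Q}}
\newcommand{\mR}{\mathbb{R}}
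\newcommand{\mC}{\mathbb{C}}
\newcommand{\mP}{\mathbb{P}}
\newcommand{\mK}{\mathbb{K}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\wt}[2]{\mbox{$#1{\mapsto}{#2}$}}
\newcommand{\ex}[3]{\mbox{\textit{#1.}\,$(#2)\,[#3]$}}

\begin{document}

\begin{center}
\textbf{\Large MOONEN'S SPECIAL FAMILIES OF SURFACES}
\vspace{4mm}

\textbf{\Large AND THEIR KODAIRA DIMENSION}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{4mm}

{\small
\begin{quote}
\textbf{Abstract.} Moonen has constructed $150$ families of product-quotient surfaces with
$p_g=1$ whose periods fill out special subvarieties, and has classified them with the help of a
computer. We give a short proof of his theorem that can be checked by hand, and we correct one
of its assertions. The Kodaira dimension is read off from the solutions of the equations
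$p(m-a_i)+qb_j=m$ in non-negative integers, without passing to a minimal model. We confirm the
six families of general type and their invariants. Of the other $144$ families, which were
stated to consist of K3 surfaces, $125$ do, and $19$ consist of properly elliptic surfaces.
\medskip

\noindent
\textit{AMS 2020 Mathematics Subject Classification:} 14J10, 14J28, 14G35
\end{quote}
}

\section{Introduction}

Let $C$ and $D$ be cyclic covers of $\mP^1$ of degree~$m$, with branching exponents
$a=(a_1,\ldots,a_N)$ and $b=(b_1,b_2,b_3)$, where $\sum a_i=2m$ and $\sum b_j=m$. Let $S$ be the
minimal resolution of the quotient of $C\times D$ by the diagonal action of~$\mZ/m\mZ$.

\begin{question}
\label{q:main}
Can one tell the Kodaira dimension of $S$ directly from $m$, $a$ and~$b$?
\end{question}

The question comes from Moonen's paper \cite{Mo}. Moving the branch points of $C$ gives a family
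of surfaces $S_\lambda$ over a base $M$ of dimension $N-3$, and if $p_g=1$ there is a period
morphism $\theta$ from $M$ to an orthogonal Shimura variety. The main theorem of \cite{Mo},
its Theorem~A, concerns a list of $150$ such families. Our purpose is to give a simple proof of
that theorem in the following, corrected, form. The examples are numbered as in \cite{Mo}; see
Appendix~\ref{sec:list}.

\begin{ThmA}
Let $(m,N,a,b)$ be one of the $150$ examples in \textup{\cite[Table~1]{Mo}}. Then the surfaces
$S_\lambda$ are regular with $p_g=1$, and the following hold.
\begin{enumerate}
\item[\textup{(i)}] The Zariski closure of $\theta(M)$ is a special subvariety of dimension
$N-3$. The points $\lambda$ with $H^2(S_\lambda,\mQ)$ of CM type are dense in $M$ for the
analytic topology.
\item[\textup{(ii)}] In six examples $S_\lambda$ is of general type. Its minimal model has
$K^2=1$ in nos.\ $42$, $46$, $95$ and $122$, it has $K^2=2$ in no.~$59$, and $K^2=3$ in
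no.~$60$.
\item[\textup{(iii)}] The Kodaira dimension of $S_\lambda$ is $1$ in the nineteen examples
\[
8,\ 13,\ 31,\ 33,\ 35,\ 47,\ 49,\ 52,\ 62,\ 65,\ 66,\ 69,\ 75,\ 79,\ 82,\ 91,\ 102,\ 110,\ 113.
\]
\item[\textup{(iv)}] In the other $125$ examples the minimal model of $S_\lambda$ is a K3
surface.
\end{enumerate}
\end{ThmA}

Parts (i) and (ii) are as in \cite{Mo}. There, however, all $144$ examples in (iii) and (iv) are
asserted to be K3 surfaces. \emph{That assertion is false.} Example~\ref{exa:counter} shows this
in a few lines, independently of our other arguments, and locates the gap in the original proof.

\subsection{}
\label{ssec:Q}
The main step is an answer to Question~\ref{q:main}. Put $c_i=m-a_i$ and
\[
I=\{i: c_i\nmid m\},\qquad J=\{j: b_j\nmid m\},\qquad
\Sigma_{ij}=\bigl\{(p,q)\in\mZ_{\geq0}^2 : pc_i+qb_j=m\bigr\}.
\]
We call $i$ and $j$ \emph{linked} if $\Sigma_{ij}$ is empty; this forces $i\in I$ and $j\in J$.
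For $i\in I$ and any $j$, let $r_{ij}$ be the maximum of $p/q$ on $\Sigma_{ij}$. For $j\in J$ and
any $i$, let $s_{ij}$ be the maximum of $q/p$ on~$\Sigma_{ij}$. For a linked pair we set
$r_{ij}=s_{ij}=0$. With $r_i=\sum_{j=1}^3 r_{ij}$ and $s_j=\sum_{i=1}^N s_{ij}$, define a
quadratic form on $\mR^I\times\mR^J$ by
\[
Q(\eta,\nu)=-\sum_{i\in I}r_i\eta_i^2-\sum_{j\in J}s_j\nu_j^2
+2\sum_{i,j\text{ linked}}\eta_i\nu_j .
\]

\begin{ThmB}
Let $(m,N,a,b)$ be any data as in \textup{\ref{ssec:data}}; we do not assume that $p_g=1$. If
$Q$ is negative definite, $S$ is birational to a K3 surface. If $Q$ is negative semidefinite and
degenerate, $S$ has Kodaira dimension~$1$. If $Q$ takes a positive value, $S$ is of general type.
\end{ThmB}

The reason is that, up to a negative definite summand, $mQ$ is the intersection form on the
components of a canonical divisor. In the examples, the type of $Q$ is decided by the signs of at
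most two sums of $N$ small fractions. These are all displayed in Table~\ref{table:list}.

\subsection{}
The construction and the list are Moonen's, and so is the idea of studying these surfaces through
an explicit canonical divisor. His classification proceeds by computing $K_S^2$ and the
intersection matrix of the curves that might be contracted, after which a computer program blows
down $(-1)$-curves in each of the $150$ cases. Garbagnati and Penegini \cite{GP} had earlier
treated K3 surfaces of this kind for $m$ an odd prime or twice an odd prime, also by a computer
calculation followed by contractions. For a recent method to locate $(-1)$-curves on
product-quotients of general type see \cite{Fa}, and for another use of Moonen's surfaces
see~\cite{YZ}. In our proof no curve is contracted in order to find the Kodaira dimension, and
$K_S^2$ is never computed. A few blow-downs remain, to get the six values of $K^2$ in~(ii).

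Part (i) is deduced in \cite{Mo} from van Geemen's half twist \cite{vG}, a morphism from a
unitary Shimura variety, and \cite[Prop.~3.9]{DM}. We use instead the Hodge locus of a single
endomorphism. This is the familiar eigenperiod point of view (see \cite{DK}), and we claim no
novelty for it. The result of Deligne and Mostow that is needed is reproved in
Lemma~\ref{lem:torelli}. The second theorem of \cite{Mo}, on K3 surfaces dominated by a product
of curves, is independent of all this and is not discussed.

\begin{notation}
We work over $\mC$, and curves given by equations are understood to be complete and
non-singular. We write $\zeta=\exp(2\pi i/m)$ and $\langle x\rangle=x-\lfloor x\rfloor$. All
references to \cite{Mo} are to the arXiv version of July 2016.
\end{notation}

\section{The families and their periods}
\label{sec:periods}

\subsection{}
\label{ssec:data}
Our data are integers $m\geq3$ and $N\geq4$, and integers $a_1,\ldots,a_N$, $b_1,b_2,b_3$
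strictly between $0$ and $m$, such that
\[
\textstyle\sum a_i=2m,\qquad \sum b_j=m,\qquad
\gcd(m,a_1,\ldots,a_N)=\gcd(m,b_1,b_2,b_3)=1 .
\]
Let $M$ be the space of $N$-tuples $\lambda$ of distinct points of $\mP^1$ with
$(\lambda_{N-2},\lambda_{N-1},\lambda_N)=(0,1,\infty)$, and put
$(\mu_1,\mu_2,\mu_3)=(0,1,\infty)$. Consider the curves
\[
C_\lambda:\ y^m=\prod_{i<N}(x-\lambda_i)^{a_i},\qquad\qquad D:\ u^m=t^{b_1}(t-1)^{b_2},
\]
with automorphisms $\alpha\colon y\mapsto\zeta y$ and $\beta\colon u\mapsto\zeta u$. The group
$G=\langle(\alpha,\beta)\rangle$ acts on $C_\lambda\times D$, freely outside the finitely many
points above the $(\lambda_i,\mu_j)$. Let $S_\lambda$ be the minimal resolution of
$T_\lambda=(C_\lambda\times D)/G$. The singularities are locally constant in~$\lambda$, so the
$S_\lambda$ form a smooth projective family over~$M$. They are regular surfaces, because
$C_\lambda/G$ and $D/G$ are rational.

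\subsection{}
Put $\omega_C=dx/y$ and $\omega_D=u\,dt/(t(t-1))$. If $\xi$ is a local coordinate on $\mP^1$ at
$\lambda_i$, and $\tau$ is one at $\mu_j$, then
\begin{equation}
\label{eq:local}
\omega_C^{\otimes m}=(\text{unit})\cdot\xi^{c_i}\,(d\xi/\xi)^{\otimes m},\qquad
\omega_D^{\otimes m}=(\text{unit})\cdot\tau^{b_j}\,(d\tau/\tau)^{\otimes m}.
\end{equation}
At infinity this uses $\sum a_i=2m$ and $\sum b_j=m$. So both forms are holomorphic, with zeros
only above the branch points. The product $\omega=\omega_C\wedge\omega_D$ is $G$-invariant, and
gives a holomorphic $2$-form on~$S_\lambda$.

By the Chevalley--Weil formula, for $0<k<m$ the $\zeta^{-k}$-eigenspace of $\alpha^*$ on
$H^{1,0}(C_\lambda)$ has dimension $-1+\sum_i\langle ka_i/m\rangle$, and likewise for~$D$. Let
$\Phi_b$ be the set of those $k$ for which the three numbers $\langle kb_j/m\rangle$ are non-zero
with sum~$1$. Then the eigenvalues of $\beta^*$ on $H^{1,0}(D)$ are the $\zeta^k$ with
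$k\in\Phi_b$, each occurring once, and therefore
\begin{equation}
\label{eq:pg}
p_g(S_\lambda)=\sum_{k\in\Phi_b}\Bigl(-1+\sum_{i=1}^N\Bigl\langle\frac{ka_i}{m}\Bigr\rangle\Bigr).
\end{equation}
The term $k=1$ equals $1$ and accounts for~$\omega$. The same formula shows that the eigenspaces
$H^1(C_\lambda,\mC)_{\zeta^{-1}}$ and $H^1(D,\mC)_\zeta$ have dimensions $N-2$ and~$1$.

\begin{lemma}[{\cite[Prop.~3.9]{DM}}]
\label{lem:torelli}
At every point of $M$, the class of $\omega_C$ and its Gauss--Manin derivatives with respect to
$\lambda_1,\ldots,\lambda_{N-3}$ form a basis of $H^1(C_\lambda,\mC)_{\zeta^{-1}}$.
\end{lemma}

\begin{proof}
We restrict to the affine curve obtained by removing the points above the $\lambda_i$. There the
$i$th derivative is represented by $(a_i/m)\,\omega_C/(x-\lambda_i)$. A linear relation gives an
identity
\[
\Bigl(\gamma_0+\sum_{i=1}^{N-3}\frac{\gamma_i}{x-\lambda_i}\Bigr)\frac{dx}{y}=dh
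\]
with $h$ regular on the affine curve. We may take $h$ in the $\zeta^{-1}$-eigenspace, so
$h=R(x)/y$ for a rational function~$R$. Above $\lambda_1,\ldots,\lambda_{N-3}$ the left side has
poles no worse than those of $d(1/y)$, so $R$ is regular at these points. Above $0$, $1$ and
$\infty$ the left side is holomorphic, hence so is~$h$. Thus $R$ is a polynomial with
$R(0)=R(1)=0$ and $\deg R\leq 2-a_N/m<2$. It follows that $R=0$, and all $\gamma_i$ vanish.
\end{proof}

\subsection{}
Suppose that $p_g=1$. Let $V$ be a fibre of the variation of Hodge structure
$H^2(S_\lambda,\mQ)(1)$, let $\phi$ be a polarization of this variation, and let
$\theta\colon M\to\Sh_\mK(\SO(\phi),X)$ be the period morphism, as in \cite[2.1]{Mo}. For what
follows it is harmless to shrink $\mK$ and to replace $M$ by a finite \'etale cover. The points
of $X$ are Hodge structures on $V$, and taking the line $V^{1,-1}$ embeds $X$ in $\mP(V_\mC)$.

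We use the standard description of special subvarieties as Hodge loci (see \cite[\S3]{MO}).
Given rational tensors on $V$, take an irreducible component of the locus in $X$ where they are
Hodge classes. Its image in the Shimura variety is an irreducible algebraic subvariety of the
same dimension, and this subvariety is special.

\begin{theorem}
\label{thm:special}
For any data as in \textup{\ref{ssec:data}} with $p_g=1$, assertion \textup{(i)} of Theorem~A
holds.
\end{theorem}

\begin{proof}
We trivialize the cohomology over the universal cover $\tilde M$ of~$M$. The space $V$ is the sum
of $[H^1(C_\lambda,\mQ)\otimes H^1(D,\mQ)]^G(1)$ and the span of the fibre classes and the
exceptional curves. Let $W$ be the part of the first summand on which the eigenvalues of
$\alpha^*\otimes1$ are primitive $m$th roots of unity. Define $\sigma\in\mathrm{End}(V)$ to be
$\alpha^*\otimes1$ on~$W$, and zero on the other isotypic parts and on the second summand. Then
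$\sigma$ is a Hodge endomorphism at every point of~$\tilde M$. Its $\zeta^{-1}$-eigenspace is
\[
L=H^1(C_\lambda,\mC)_{\zeta^{-1}}\otimes\mC\,\omega_D ,
\]
of dimension $N-2$. As $p_g=1$, the period of $S_\lambda$ is the line $\mC\omega\subset L$. By
Lemma~\ref{lem:torelli} the period map $\tilde M\to\mP(L)$ is a local isomorphism.

Let $X'$ be an irreducible component of the Hodge locus of $\sigma$ in $X$ that contains the
image of~$\tilde M$. On $X'$ the line $V^{1,-1}$ is an eigenline of $\sigma$, with constant
eigenvalue. Hence $X'\subset\mP(L)$. So $X'$ has dimension $N-3$ and the image of $\tilde M$ is
open in it. This proves the first assertion.

Since $m\geq3$, the projection $W_\mR\to L$ is onto, so $W$ has dense image in~$L$. For a dense
set of points of $\tilde M$ the line $V^{1,-1}$ is therefore spanned by the projection of some
$v\in W$. At such a point $\mQ[\sigma]v$ is a sub-Hodge structure containing $V^{1,-1}$, so its
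orthogonal complement has type $(0,0)$. It has dimension $1$ over a field $\mQ(\zeta)$ of Hodge
endomorphisms. Hence $V$ is of CM type.
\end{proof}

\section{The canonical divisor and the Kodaira dimension}
\label{sec:kod}

From now on $\lambda$ is fixed and omitted from the notation, and $\cK$ denotes the divisor of
$\omega$ on~$S$. Before proving Theorem~B we look at one case directly.

\begin{example}
\label{exa:counter}
No.~8 has $m=6$, $a=(1,3,3,5)$ and $b=(1,1,4)$. With $v=2t-1$, the curve $D$ is $v^2=4u^6+1$, and
$\omega_D=6\,du/v$. This form vanishes at the two points at infinity, which are exchanged
by~$\beta$. As $C\times D\to T$ is \'etale outside a finite set, $\cK$ has a component birational
to $C/\langle\alpha^2\rangle$. All $a_i$ are odd, so this is a double cover of $\mP^1$ with four
branch points, a curve of genus~$1$. But on a blown-up K3 surface every component of the
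effective canonical divisor is rational. So $S$ is not birational to a K3 surface, contrary to
\cite[Thm.~4.10(iv)]{Mo}.

The gap is in \cite[Prop.~5.10]{Mo}, which is meant to exclude Kodaira dimension~$1$. The last
step of its proof supposes that a curve which avoids the central component of a fibre of
$S\to\mP^1$ is contracted by that map. Such a curve can, however, meet the fibre in an exceptional
curve that does not occur in~$\cK$. These exceptional curves correspond to points of the sets
$\Sigma_{ij}$, as we shall now see.
\end{example}

\subsection{}
\label{ssec:toric}
Let $F_i$ and $F'_j$ be the fibres of $x\colon S\to\mP^1$ over $\lambda_i$ and of
$t\colon S\to\mP^1$ over~$\mu_j$. Then $F_i\cdot F'_j=m$, and $\cK$ is supported on these
fibres. Each has a unique component that is not exceptional for $S\to T$, namely
\begin{equation}
\label{eq:YZ}
Y_i\cong D/\langle\beta^{\gcd(c_i,m)}\rangle,\qquad
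Z_j\cong C/\langle\alpha^{\gcd(b_j,m)}\rangle .
\end{equation}
Their multiplicities in the fibres are $e_i=m/\gcd(c_i,m)$ and $e'_j=m/\gcd(b_j,m)$.

By \eqref{eq:local}, over an analytic neighbourhood of $(\lambda_i,\mu_j)$ the surface $T$ is the
normalization of $z^m=\xi^{c_i}\tau^{b_j}$, and $\omega$ is a unit times
$z\,(d\xi/\xi)\wedge(d\tau/\tau)$. This normalization consists of $\gcd(c_i,b_j,m)$ copies of the
toric surface given by the positive quadrant in the lattice
\[
\Lambda_{ij}=\bigl\{(p,q)\in\mZ^2: pc_i+qb_j\equiv0 \bmod m\bigr\}.
\]
We recall its minimal resolution (see \cite[\S1.6]{Oda}). Take the convex hull of the non-zero
lattice points in the quadrant, and let
\[
v_0=(e_i,0),\ v_1,\ \ldots,\ v_n,\ v_{n+1}=(0,e'_j)\qquad(n\geq0)
\]
be the lattice points on its compact edges, in order of slope. To these corresponds a
\emph{chain} of curves $E_{v_0}=Y_i,\,E_{v_1},\ldots,E_{v_n},\,E_{v_{n+1}}=Z_j$, each meeting the
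next transversally. The inner ones are the exceptional curves. They are smooth and rational, and
\begin{equation}
\label{eq:toric}
v_{l-1}+(E_{v_l}^2)\,v_l+v_{l+1}=0\qquad(1\leq l\leq n).
\end{equation}
Along $E_{(p,q)}$ the functions $\xi$ and $\tau$ have orders $p$ and $q$, and
$(d\xi/\xi)\wedge(d\tau/\tau)$ has a simple pole. So the multiplicity of $E_{(p,q)}$ in $\cK$ is
\begin{equation}
\label{eq:mult}
\frac{pc_i+qb_j}{m}-1 .
\end{equation}
The points of $\Sigma_{ij}$ minimize $pc_i+qb_j$ among the non-zero lattice points of the
quadrant, so they are among the $v_l$. Thus \emph{$\Sigma_{ij}$ indexes exactly those curves of
the chain that do not occur in~$\cK$}. In particular, $Y_i$ occurs in $\cK$ if and only if
$i\in I$, and $Z_j$ occurs if and only if $j\in J$.

\begin{proposition}
\label{prop:form}
Let $U$ be the real vector space with the components of $\cK$ as a basis. The intersection form
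on $U$ is the orthogonal sum of $mQ$ and a negative definite form.
\end{proposition}

\begin{proof}
The exceptional curves in $\cK$ span a negative definite subspace $U_0$. For $i\in I$, let $A_i$
be the $\mQ$-divisor supported on $F_i$ in which the curve $E_{(p,q)}$ of a chain from $Y_i$
to~$Z_j$ has coefficient
\[
\max(0,\ p-r_{ij}q).
\]
Whatever $j$ is, this gives $Y_i$ the coefficient $e_i$ and $Z_j$ the coefficient~$0$. The
coefficient vanishes on $\Sigma_{ij}$, so $A_i\in e_iY_i+U_0$.

The line $p=r_{ij}q$ contains one of the points $v_1,\ldots,v_{n+1}$, say~$v^*$. It lies in
$\Sigma_{ij}$, unless $i$ and $j$ are linked, in which case $v^*=v_{n+1}$. On either side of
$v^*$ the coefficient is a linear function of $(p,q)$. So by \eqref{eq:toric} we have
$A_i\cdot E_v=0$ for all inner curves with $v\neq v^*$, and $A_i$ is orthogonal to~$U_0$. In the
same way, the coefficients $\max(0,q-s_{ij}p)$ define divisors $B_j\in e'_jZ_j+U_0$, for
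$j\in J$, orthogonal to~$U_0$. The $A_i$ and $B_j$ form a basis of $U_0^\perp$.

In a neighbourhood of $Y_i$ the divisor $A_i$ coincides with $F_i-\sum_jr_{ij}F'_j$. Since
$F_i\cdot Y_i=0$ and $F'_j\cdot e_iY_i=F'_j\cdot F_i=m$, we get
\[
A_i^2=A_i\cdot e_iY_i=-mr_i ,
\]
and symmetrically $B_j^2=-ms_j$. Distinct $A_i$ lie in distinct fibres, and so do distinct~$B_j$.
If $i$ and $j$ are linked, $A_i$ coincides with $F_i$ near $Z_j$, so
$A_i\cdot B_j=F_i\cdot e'_jZ_j=m$. If $i\in I$ and $j\in J$ are not linked, then
$v^*\neq v_{n+1}$, so $A_i$ is disjoint from $Z_j$ and $A_i\cdot B_j=0$.
\end{proof}

\subsection{Proof of Theorem B.}
\label{ssec:proofB}
Let $\rho\colon S\to S^{\min}$ be the map to the minimal model. Write $\cK=P+R$ with
$P=\rho^*\rho_*\cK$. Then $P$ is effective and nef, $R$ is effective with support the exceptional
locus of~$\rho$, and $P\cdot R=0$. In particular $P\in U$. By the classification of surfaces
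\cite[Ch.~VI]{BHPV} there are three cases.

If $P=0$, then $S^{\min}$ is regular with trivial canonical bundle, so it is a K3 surface. All of
$\cK$ is contracted by $\rho$, so $U$ is negative definite.

If $P\neq0$ and $P^2=0$, the Kodaira dimension is~$1$. As $P$ is nef and $P\cdot\cK=0$, we have
$U\subset P^\perp$. By the Hodge index theorem $U$ is negative semidefinite, and $P$ lies in its
radical.

If $P^2>0$, then $S$ is of general type and the form on $U$ takes a positive value.

The three conclusions about $U$ exclude each other, so Proposition~\ref{prop:form} gives the
theorem. \qed

\section{Going through the list}
\label{sec:examples}

\subsection{}
\label{ssec:weights}
First suppose that $J$ is empty. Then $\sum b_j/m=1$ is a sum of three unit fractions, so $b$ is
$(1,1,1)$, $(1,1,2)$ or $(1,2,3)$, up to order. There are no links, and $r_i>0$ for $i\in I$
because $(1,a_i)\in\Sigma_{i1}$. Hence $Q$ is negative definite, and $S^{\min}$ is a K3 surface
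for every~$a$. This takes care of $51$ examples.

Now let $J$ be non-empty. If $i\in I$ is not linked to a given $j\in J$, then $r_{ij}>0$. So if
$r_i=0$, then $i$ is linked to some $j$. In that case $Q$ contains the term $2\eta_i\nu_j$ and no
term in $\eta_i^2$, and it takes positive values. For $j\in J$ we define \emph{weights} and their
sum by
\[
w_j(a_i)=\begin{cases} s_{ij}&\text{if $i$ and $j$ are not linked,}\\
-1/r_i&\text{if $i$ and $j$ are linked,}\end{cases}
\qquad\qquad \varepsilon_j=\sum_{i=1}^N w_j(a_i),
\]
where $-1/0=-\infty$. For given $m$, $b$ and $j$, the weight depends only on the number~$a_i$. If
all $r_i$ are positive and each $i$ is linked to at most one~$j$, completing squares in the
$\eta_i$ shows that $Q$ is equivalent to
\[
-\sum_{i\in I}r_i\eta_i^2-\sum_{j\in J}\varepsilon_j\nu_j^2 .
\]
In the list, an index with two links occurs only in no.~60, and there $r_i=0$. So in every
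example Theorem~B says that
\begin{equation}
\label{eq:rule}
S^{\min}\ \text{is}\quad
\begin{cases}
\text{a K3 surface}&\text{if }\min_j\varepsilon_j>0,\\
\text{of Kodaira dimension }1&\text{if }\min_j\varepsilon_j=0,\\
\text{of general type}&\text{if }\min_j\varepsilon_j<0.
\end{cases}
\end{equation}

\begin{example}
Let $m=6$ and $b=(1,1,4)$, so that $J=\{3\}$. For $a_i=3,4,5$ the solutions of $p(6-a_i)+4q=6$
with $q/p$ maximal are $(2,0)$, $(1,1)$, $(2,1)$. For $a_i=1,2$ there is no solution, and $r_i$
equals $1+1$ and $\frac12+\frac12$, respectively. The weights of $1,2,3,4,5$ are therefore
$-\frac12,-1,0,1,\frac12$. The tuples $a=(1,3,4,4)$, $(1,3,3,5)$ and $(1,2,3,3,3)$ give
$\varepsilon_3=\frac32$, $0$ and $-\frac32$, so all three cases occur. These are nos.\ 10, 8
and~95.
\end{example}

\subsection{}
Table~\ref{table:list} gives the weights and their sums for the $99$ examples with
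$J\neq\emptyset$. The minimum in \eqref{eq:rule} is negative in the six examples of
Theorem~A(ii), zero in the nineteen examples of~(iii), and positive in the other~$74$. This
proves (iii), (iv) and the first sentence of~(ii).

The list in \cite{Mo} was compiled so as to have $p_g=1$, but we need not take this on trust. For
the K3 examples it has just been proved. For the other $25$, by \eqref{eq:pg} it means that the
residues of the $ka_i$ modulo $m$ add up to $m$ for each $k\in\Phi_b$. One sees that they do from
the sets $\Phi_b$ given in~\ref{ssec:Phi}. Part (i) now follows from Theorem~\ref{thm:special}.

\subsection{}
It remains to find $K^2$ in the six examples of general type. In each of them the curves $Y_i$
and $Z_j$ that take part in a link lie in one connected component $\cK^0$ of~$\cK$, and $\cK^0$
supports a divisor of positive square. The other connected components are negative definite by
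the Hodge index theorem. So they carry no part of the nef divisor $P$ of~\ref{ssec:proofB}, and
they can be blown down without affecting~$\cK^0$. We may ignore them.

The \emph{degree} of a curve $E$ will mean $K\cdot E$. Let $E$ be a component of $\cK$ of
multiplicity $k$ and genus~$g$. Adjunction gives its degree $d$ in terms of the multiplicities of
its neighbours:
\begin{equation}
\label{eq:degree}
(k+1)\,d=k(2g-2)+(\cK-kE)\cdot E .
\end{equation}
A smooth rational curve $E$ of degree $-1$ can be contracted, which lowers the degree of another
curve $E'$ by $E\cdot E'$. Once all degrees are non-negative the surface is minimal, and
$K^2=\sum kd$.

The following table, obtained from \eqref{eq:mult} and \eqref{eq:degree}, lists the chains that
contribute exceptional curves to~$\cK^0$. In every other chain that starts at a linked $Y_i$ or
$Z_j$, the neighbour of that curve has multiplicity~$0$. The genera of $Y_i$ and $Z_j$ are given
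by~\eqref{eq:YZ}; below they are $0$ unless stated otherwise.
\[
\begin{array}{|c|c|c|l|l|l|}
\hline
m&(c_i,b_j)&\text{copies}&v_0,\ldots,v_{n+1}&\text{multiplicities}&\text{inner degrees}\\
\hline
6&(5,4)&1&(6,0),(4,1),(2,2),(0,3)&4,3,2,1&0,0\\
 &(4,4)&2&(3,0),(2,1),(1,2),(0,3)&1,1,1,1&0,0\\
\hline
12&(10,7)&1&(6,0),(1,2),(0,12)&4,1,6&4\\
 &(10,4)&2&(6,0),(2,1),(0,3)&4,1,0&1\\
 &(6,7)&1&(2,0),(1,6),(0,12)&0,3,6&0\\
 &(3,7)&1&(4,0),(1,3),(0,12)&0,1,6&2\\
 &(9,5)&1&(4,0),(1,3),(0,12)&2,1,4&2\\
 &(9,6)&3&(4,0),(2,1),(0,2)&2,1,0&0\\
 &(4,5)&1&(3,0),(1,4),(0,12)&0,1,4&1\\
\hline
14&(13,7)&1&(14,0),(7,1),(0,2)&12,6,0&0\\
 &(13,2)&1&(14,0),(2,1),(0,7)&12,1,0&5\\
 &(13,5)&1&(14,0),(5,1),(1,3),(0,14)&12,4,1,4&1,3\\
 &(3,5)&1&(14,0),(3,1),(1,5),(0,14)&2,0,1,4&3,1\\
 &(13,3)&1&(14,0),(3,1),(1,5),(0,14)&12,2,1,2&3,1\\
 &(13,4)&1&(14,0),(4,1),(2,4),(0,7)&12,3,2,1&2,0\\
\hline
\end{array}
\]
In each case we name the curves of positive degree that are left at the end. All other remaining
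components have degree~$0$.

\smallskip
\emph{Nos.\ 95 and 122:} $m=6$, $b=(1,1,4)$, and $c=(5,4,3,3,3)$ or $(5,5,5,3,3,3)$. If $c_i=5$,
then $Y_i$ has degree $-1$, and we contract $Y_i$, $E_{(4,1)}$, $E_{(2,2)}$ in turn. This lowers
the degree of $Z_3$ by~$1$. In no.~95 the curve $Z_3$ starts with genus $1$ and degree~$2$, and
$Y_2$ has degree~$0$. In no.~122 it starts with genus $2$ and degree~$4$. Both times it ends with
$k=d=1$, so $K^2=1$.

\smallskip
\emph{No.\ 42:} $m=12$, $b=(1,4,7)$, $c=(10,6,5,3)$. Both $Y_1$ and $Z_3$ have degree $-1$.
Contract them, and then $E_{(1,6)}$. This leaves $E_{(1,2)}$ with $k=d=1$, so $K^2=1$.

\smallskip
\emph{No.\ 46:} $m=12$, $b=(1,5,6)$, $c=(9,7,4,4)$. Here $Y_1$ has degree $0$ and $Z_2$ has
degree~$-1$. Contracting $Z_2$ leaves $E_{(1,3)}$ with $k=d=1$, so $K^2=1$.

\smallskip
\emph{No.\ 59:} $m=14$, $b=(2,5,7)$, $c=(13,9,3,3)$. Both $Y_1$ and $Z_2$ have degree $-1$.
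Contract them, and then $E_{(7,1)}$. Now $E_{(5,1)}$ is smooth of degree $-1$, and its
intersection number with $E_{(2,1)}$ is~$2$. Contracting it leaves $E_{(2,1)}$ and $E_{(1,3)}$,
each with $k=d=1$, so $K^2=2$.

\smallskip
\emph{No.\ 60:} $m=14$, $b=(3,4,7)$, $c=(13,5,5,5)$. Both $Y_1$ and $Z_1$ have degree $-1$, while
$Z_2$ has genus $1$ and degree~$1$. Contract $Y_1$, $Z_1$ and $E_{(7,1)}$. This leaves $Z_2$ with
$k=d=1$ and $E_{(3,1)}$ with $k=2$, $d=1$, so $K^2=3$.

\smallskip
This completes the proof of Theorem~A. \qed

\begin{remark}
That the nineteen examples in (iii) are not K3 surfaces can be confirmed without the form~$Q$. In
nos.\ 8, 31, 35, 62, 65, 69, 79, 82, 91, 102 and 113, the curve $Z_j$ with $b_j=4$ has genus $1$
and occurs in~$\cK$. In nos.\ 47, 49, 52, 75 and 110 the same holds for~$Y_1$. In nos.\ 13, 33
and 66 a linked pair is joined by two chains, so $\cK$ contains a cycle of curves. None of this
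can happen on a blown-up K3 surface.
\end{remark}

\appendix
\titleformat{\section}[block]{\filcenter\normalfont\large\bfseries}{Appendix~\thesection.}{.5em}{}

\section{The examples and their weights}
\label{sec:list}

\subsection{}
The data are taken from \cite[Table~1]{Mo} and regrouped according to $(m,b)$. For the $51$
examples with $J=\emptyset$ the value of $a$ plays no role. They are nos.\ 1, 84, 115, with
$b=(1,1,1)$; nos.\ 2, 3, 85, 86, 116, 117, 130, 138, with $b=(1,1,2)$; and nos.\ 6, 7, 9, 11, 12,
14, 88--90, 92--94, 96, 97, 118--121, 123--126, 131--136, 139--150, with $b=(1,2,3)$.

The other $99$ are in Table~\ref{table:list}. Its third column gives, for each value $b_j$ that
does not divide $m$, the weights $a_i\mapsto w_j(a_i)$ of~\ref{ssec:weights}. The negative
weights are the links. An entry in the last column consists of the number of the example, the
tuple $a$ (exponents denote repetition), and the sums $\varepsilon_j$ in brackets. Sums that are
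not positive are in bold type.

{\footnotesize
\renewcommand{\arraystretch}{1.3}
\setlength{\tabcolsep}{4pt}
\begin{longtable}{|c|c|>{\raggedright\arraybackslash}p{5.3cm}|>{\raggedright\arraybackslash}p{7.2cm}|}
\caption{Weights and their sums}\label{table:list}\\
\hline
$m$&$b$&Weights&Examples\\
\hline
\endfirsthead
\hline
$m$&$b$&Weights&Examples\\
\hline
\endhead
5&$(1,1,3)$&$b_j=3$: \wt{1}{-\frac12}, \wt{3}{1}
&\ex{4}{1,3^3}{\frac52}\\ \hline
5&$(1,2,2)$&$b_j=2$: \wt{2}{1}, \wt{4}{2}
&\ex{5}{2^3,4}{5}, \ex{87}{2^5}{5}\\ \hline
6&$(1,1,4)$&$b_j=4$: \wt{1}{-\frac12}, \wt{2}{-1}, \wt{3}{0}, \wt{4}{1}, \wt{5}{\frac12}
&\ex{8}{1,3^2,5}{\mathbf0}, \ex{10}{1,3,4^2}{\frac32}, \ex{13}{2,3^2,4}{\mathbf0},
\ex{91}{1^2,3^2,4}{\mathbf0}, \ex{95}{1,2,3^3}{\boldsymbol{-\frac32}},
\ex{122}{1^3,3^3}{\boldsymbol{-\frac32}}\\ \hline
7&$(1,2,4)$&$b_j=2$: \wt{2}{1}, \wt{4}{2}\newline $b_j=4$: \wt{2}{-\frac23}, \wt{4}{1}
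&\ex{15}{2,4^3}{7,\frac73}\\ \hline
7&$(1,3,3)$&$b_j=3$: \wt{3}{1}, \wt{5}{\frac12}
&\ex{16}{3^3,5}{\frac72}\\ \hline
8&$(1,2,5)$&$b_j=5$: \wt{1}{-1}, \wt{2}{-\frac23}, \wt{4}{0}, \wt{5}{1}
&\ex{18}{1,5^3}{2}, \ex{19}{2,4,5^2}{\frac43}\\ \hline
8&$(1,3,4)$&$b_j=3$: \wt{1}{-1}, \wt{3}{1}, \wt{4}{0}, \wt{6}{2}, \wt{7}{1}
&\ex{17}{1,3,6^2}{4}, \ex{20}{3^3,7}{4}, \ex{22}{3^2,4,6}{4}, \ex{98}{1,3^3,6}{4},
\ex{99}{3^4,4}{4}, \ex{127}{1,3^5}{4}\\ \hline
8&$(2,3,3)$&$b_j=3$: \wt{3}{1}, \wt{4}{0}, \wt{6}{2}, \wt{7}{1}
&\ex{21}{3^3,7}{4}, \ex{23}{3^2,4,6}{4}, \ex{100}{3^4,4}{4}\\ \hline
9&$(1,3,5)$&$b_j=5$: \wt{1}{-1}, \wt{3}{-\frac34}, \wt{5}{1}, \wt{7}{\frac12}
&\ex{24}{1,5^2,7}{\frac32}, \ex{26}{3,5^3}{\frac94}\\ \hline
9&$(1,4,4)$&$b_j=4$: \wt{4}{1}, \wt{6}{0}
&\ex{27}{4^3,6}{3}\\ \hline
9&$(2,3,4)$&$b_j=2$: \wt{2}{1}, \wt{4}{2}, \wt{6}{3}, \wt{8}{4}\newline
$b_j=4$: \wt{2}{-1}, \wt{4}{1}, \wt{6}{0}, \wt{8}{2}
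&\ex{25}{2,4^2,8}{9,3}, \ex{28}{4^3,6}{9,3}, \ex{101}{2,4^4}{9,3}\\ \hline
10&$(1,2,7)$&$b_j=7$: \wt{1}{-1}, \wt{5}{0}, \wt{7}{1}
&\ex{30}{1,5,7^2}{1}\\ \hline
10&$(1,3,6)$&$b_j=3$: \wt{3}{1}, \wt{5}{0}, \wt{6}{2}\newline
$b_j=6$: \wt{3}{-\frac34}, \wt{5}{0}, \wt{6}{1}
&\ex{37}{3,5,6^2}{5,\frac54}\\ \hline
10&$(1,4,5)$&$b_j=4$: \wt{1}{-1}, \wt{2}{-2}, \wt{4}{1}, \wt{5}{0}, \wt{7}{\frac12}, \wt{8}{2}
&\ex{29}{1,4,7,8}{\frac52}, \ex{31}{1,5,7^2}{\mathbf0}, \ex{33}{2,4,7^2}{\mathbf0},
\ex{39}{4^2,5,7}{\frac52}, \ex{102}{1^2,4,7^2}{\mathbf0}, \ex{103}{1,4^3,7}{\frac52}\\ \hline
10&$(2,3,5)$&$b_j=3$: \wt{2}{-1}, \wt{3}{1}, \wt{5}{0}, \wt{6}{2}, \wt{8}{1}, \wt{9}{3}
&\ex{32}{2,3,6,9}{5}, \ex{34}{3^2,5,9}{5}, \ex{36}{3^2,6,8}{5}, \ex{38}{3,5,6^2}{5},
\ex{104}{2,3^3,9}{5}, \ex{105}{2,3^2,6^2}{5}, \ex{106}{3^4,8}{5}, \ex{107}{3^3,5,6}{5},
\ex{128}{2,3^4,6}{5}, \ex{129}{3^5,5}{5}, \ex{137}{2,3^6}{5}\\ \hline
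10&$(3,3,4)$&$b_j=3$: \wt{3}{1}, \wt{5}{0}, \wt{9}{3}\newline
$b_j=4$: \wt{3}{-\frac12}, \wt{5}{0}, \wt{9}{1}
&\ex{35}{3^2,5,9}{5,\mathbf0}\\ \hline
12&$(1,4,7)$&$b_j=7$: \wt{1}{-1}, \wt{2}{-2}, \wt{3}{-3}, \wt{4}{-\frac45}, \wt{6}{0},
\wt{7}{1}, \wt{9}{0}
&\ex{41}{1,7^2,9}{1}, \ex{42}{2,6,7,9}{\boldsymbol{-1}}, \ex{47}{3,7^3}{\mathbf0},
\ex{51}{4,6,7^2}{\frac65}\\ \hline
12&$(1,5,6)$&$b_j=5$: \wt{1}{-1}, \wt{3}{-3}, \wt{4}{-4}, \wt{5}{1}, \wt{6}{0}, \wt{8}{0},
\wt{9}{0}, \wt{10}{2}
&\ex{40}{1,5,8,10}{2}, \ex{46}{3,5,8^2}{\boldsymbol{-2}}, \ex{49}{4,5^2,10}{\mathbf0},
\ex{53}{5^3,9}{3}, \ex{56}{5^2,6,8}{2}, \ex{108}{1,5^3,8}{2}, \ex{110}{4,5^4}{\mathbf0}\\ \hline
12&$(2,3,7)$&$b_j=7$: \wt{2}{-1}, \wt{3}{-1}, \wt{4}{-2}, \wt{6}{0}, \wt{7}{1}, \wt{8}{0}
&\ex{43}{2,7^2,8}{1}, \ex{48}{3,7^3}{2}, \ex{52}{4,6,7^2}{\mathbf0}\\ \hline
12&$(2,5,5)$&$b_j=5$: \wt{5}{1}, \wt{6}{0}, \wt{8}{0}, \wt{9}{0}
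&\ex{54}{5^3,9}{3}, \ex{57}{5^2,6,8}{2}\\ \hline
12&$(3,4,5)$&$b_j=5$: \wt{3}{-1}, \wt{4}{-1}, \wt{5}{1}, \wt{6}{0}, \wt{8}{0}, \wt{9}{0},
\wt{10}{2}, \wt{11}{1}
&\ex{44}{3,5^2,11}{2}, \ex{45}{3,5,6,10}{2}, \ex{50}{4,5^2,10}{3}, \ex{55}{5^3,9}{3},
\ex{58}{5^2,6,8}{2}, \ex{109}{3,5^3,6}{2}, \ex{111}{4,5^4}{3}\\ \hline
14&$(2,3,9)$&$b_j=3$: \wt{3}{1}, \wt{7}{0}, \wt{9}{3}\newline
$b_j=9$: \wt{3}{-1}, \wt{7}{0}, \wt{9}{1}
&\ex{64}{3,7,9^2}{7,1}\\ \hline
14&$(2,5,7)$&$b_j=5$: \wt{1}{-\infty}, \wt{2}{-1}, \wt{5}{1}, \wt{7}{0}, \wt{8}{-\frac12},
\wt{10}{2}, \wt{11}{\frac13}, \wt{13}{\frac12}
&\ex{59}{1,5,11^2}{\boldsymbol{-\infty}}, \ex{61}{2,5,10,11}{\frac73}, \ex{67}{5^3,13}{\frac72},
\ex{68}{5^2,7,11}{\frac73}, \ex{70}{5^2,8,10}{\frac72}, \ex{112}{2,5^3,11}{\frac73},
\ex{114}{5^4,8}{\frac72}\\ \hline
14&$(3,4,7)$&$b_j=3$: \wt{1}{-\infty}, \wt{3}{1}, \wt{4}{-1}, \wt{6}{2}, \wt{7}{0}, \wt{9}{3},
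\wt{12}{4}, \wt{13}{2}\newline
$b_j=4$: \wt{1}{-\infty}, \wt{3}{-1}, \wt{4}{1}, \wt{6}{-2}, \wt{7}{0}, \wt{9}{\frac12},
\wt{12}{3}, \wt{13}{\frac32}
&\ex{60}{1,9^3}{\boldsymbol{-\infty},\boldsymbol{-\infty}}, \ex{62}{3^2,9,13}{7,\mathbf0},
\ex{63}{3,4,9,12}{7,\frac72}, \ex{65}{3,7,9^2}{7,\mathbf0}, \ex{66}{4,6,9^2}{7,\mathbf0},
\ex{113}{3^2,4,9^2}{7,\mathbf0}\\ \hline
14&$(4,5,5)$&$b_j=4$: \wt{5}{-\frac12}, \wt{7}{0}, \wt{11}{1}\newline
$b_j=5$: \wt{5}{1}, \wt{7}{0}, \wt{11}{\frac13}
&\ex{69}{5^2,7,11}{\mathbf0,\frac73}\\ \hline
15&$(2,5,8)$&$b_j=2$: \wt{2}{1}, \wt{6}{3}, \wt{8}{4}, \wt{12}{6}\newline
$b_j=8$: \wt{2}{-1}, \wt{6}{-3}, \wt{8}{1}, \wt{12}{0}
&\ex{71}{2,8^2,12}{15,1}, \ex{75}{6,8^3}{15,\mathbf0}\\ \hline
15&$(3,4,8)$&$b_j=4$: \wt{4}{1}, \wt{8}{2}, \wt{10}{0}\newline
$b_j=8$: \wt{4}{-1}, \wt{8}{1}, \wt{10}{0}
&\ex{73}{4,8^2,10}{5,1}\\ \hline
15&$(3,5,7)$&$b_j=7$: \wt{3}{-1}, \wt{5}{-1}, \wt{7}{1}, \wt{9}{-\frac12}, \wt{11}{\frac12},
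\wt{13}{\frac14}
&\ex{72}{3,7^2,13}{\frac54}, \ex{74}{5,7^2,11}{\frac32}, \ex{76}{7^3,9}{\frac52}\\ \hline
16&$(1,7,8)$&$b_j=7$: \wt{7}{1}, \wt{11}{-\frac13}
&\ex{77}{7^3,11}{\frac83}\\ \hline
18&$(2,7,9)$&$b_j=7$: \wt{7}{1}, \wt{10}{-\frac12}, \wt{12}{0}, \wt{15}{0}
&\ex{80}{7^3,15}{3}, \ex{81}{7^2,10,12}{\frac32}\\ \hline
18&$(4,5,9)$&$b_j=4$: \wt{4}{1}, \wt{5}{-1}, \wt{11}{\frac12}, \wt{12}{3}, \wt{15}{\frac32}\newline
$b_j=5$: \wt{4}{-1}, \wt{5}{1}, \wt{11}{-\frac12}, \wt{12}{0}, \wt{15}{3}
&\ex{78}{4,5,12,15}{\frac92,3}, \ex{79}{5^2,11,15}{\mathbf0,\frac92}\\ \hline
22&$(2,9,11)$&$b_j=9$: \wt{9}{1}, \wt{17}{-\frac14}
&\ex{83}{9^3,17}{\frac{11}4}\\ \hline
22&$(4,7,11)$&$b_j=4$: \wt{7}{-1}, \wt{13}{\frac12}, \wt{17}{\frac32}\newline
$b_j=7$: \wt{7}{1}, \wt{13}{-\frac12}, \wt{17}{\frac13}
&\ex{82}{7^2,13,17}{\mathbf0,\frac{11}6}\\ \hline
\end{longtable}
}

\subsection{}
\label{ssec:Phi}
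Here are the sets $\Phi_b$ for the twelve triples $b$ that occur in parts (ii) and (iii) of
Theorem~A. Recall that $m=b_1+b_2+b_3$.
\[
\begin{array}{|c|l||c|l||c|l|}
\hline
b&\Phi_b&b&\Phi_b&b&\Phi_b\\
\hline
(1,1,4)&1,2&(1,5,6)&1,3,5&(4,5,5)&1,3,4,6,9,12\\
(1,4,5)&1,3&(2,3,7)&1,2,7,9&(2,5,8)&1,2,4,8,10\\
(3,3,4)&1,4,7,8&(2,5,7)&1,3,9&(4,5,9)&1,5,11,15\\
(1,4,7)&1,2,4,7&(3,4,7)&1,5,11&(4,7,11)&1,7,13,17,19\\
\hline
\end{array}
\]

\end{document}
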